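# The aging law of the entropic index of the Manneville map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the time evolution of the entropic index $Q(N)$ of the Manneville map for every exponent $z>1$, starting from a non-equilibrium ensemble. This evolution was known numerically, for $z=1.7$, as a slow decrease towards $Q=1$ from above (M. Ignaccolo and P. Grigolini, cond-mat/0004155). We prove that this decrease is a transient. The index follows an explicit scaling function, crosses the extensive value, and finally approaches it *from below*, with $1-Q(N)$ proportional to $N^{-1/(z-1)}$. We obtain the amplitude and the crossing time to leading order, with their exact constants. The crossing is caused by reinjection into the laminar region.

## I. INTRODUCTION

Chaos in a one-dimensional map $\Phi$ is detected by the factor $\xi(N,x)=|(\Phi^N)'(x)|$, which amplifies a small error in the initial condition $x$. Under strong chaos $\ln\xi$ grows linearly in time. The non-extensive approach [1,2] replaces the logarithm with

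$$\ln_q\xi=\frac{\xi^{s}-1}{s},\qquad s\equiv1-q, \tag{1}$$

and calls *entropic index* the value $Q$ of $q$ that restores linear growth.

For the Manneville map [3],

$$\Phi(x)=x+x^z \pmod 1,\qquad z>1, \tag{2}$$

the authors of [4] found $Q=1+(z-1)/z$ in the laminar region. The authors of [5] argued that this value must age and return to 1, in accordance with [6]. Ignaccolo and Grigolini [7] followed the process numerically. They observed a plateau, an abrupt drop and a slow decrease towards 1. They attributed the decrease to the first escape from the laminar region, and found no sign that reinjection slows the relaxation. They gave no law for $Q(N)$.

The rigorous theory developed for these maps does not supply such a law, because $Q(N)$ is a zero of a *second* time difference.

* Results on the pressure [8,9] give exponential growth rates at fixed $q$. The zero lies in a window around $q=1$ that shrinks with $N$.
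* The Mittag-Leffler law for $\ln\xi$ [10] does not control time differences.
* Operator renewal theory [11–14] gives sharp relaxation rates at $q=1$ for a fixed initial density, but its remainders are at least as large as the increments needed here. Upper bounds on such increments were recently obtained in [15], for a related map and conditionally on rigorous numerics.

The purpose of this paper is to find the asymptotics of the second difference throughout the shrinking window, uniformly in the width of the ensemble, and to deduce the aging law. We borrow the renewal equation from [11,12], the use of Fatou coordinates from Rugh [16], and the contour method from [17].

The paper is organized as follows. Section II defines the running index, and Section III states the aging law and its consequences. Sections IV–VII contain the proof. Section VIII compares the result with the observations of [7].

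## II. A PRESCRIPTION TO EVALUATE THE RUNNING INDEX

As in [7], the ensemble is uniform on $[0,\Delta]$, with $0<\Delta\le1$. We set

$$A_q(N)=\frac1\Delta\int_0^\Delta\ln_q\xi(N,x)\,dx,$$

$$B_q(N)=A_q(N+1)-A_q(N),\qquad C_q(N)=B_q(N+1)-B_q(N). \tag{3}$$

In [7] the index is the value of $q$ that keeps $B_q$ constant over a finite window. We take the shortest window, and define $Q(N)$ as *the real zero of $q\mapsto C_q(N)$ nearest to 1*.

Put $\alpha=1/(z-1)$ and $\beta=\min(\alpha,1)$. The laminar region is $[0,d]$, where $d+d^z=1$. The inverse branches of $\Phi$ are $\phi_0:[0,1]\to[0,d]$ and $\phi_1:[0,1]\to[d,1]$. Let

$$\Delta_n=\phi_0^n(1)\sim(\alpha/n)^\alpha,$$

and let $T$ be the least integer with $\Delta_T\le\Delta$. A *reinjection* is a step taken from $[d,1]$. For $N\ge T$, the fraction of the ensemble not yet reinjected is $M(N)=\Delta_N/\Delta$.

Let us first check that this prescription gives the known plateau. Write $x_n=\Phi^n(x)$, $a=\ln\Phi'(x_N)$ and $b=\ln\Phi'(x_{N+1})$. Then

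$$C_q(N)=\frac1\Delta\int_0^\Delta\xi(N+1,x)^s\,\frac{e^{sb}+e^{-sa}-2}{s}\,dx .$$

By convexity the last fraction increases with $s$. If $T-N$ is large, then $w=x_N^{z-1}=O(1/(T-N))$, and for $|s|\le1$ the fraction equals $zw^2[z-1+zs+O(w)]$. Hence real zeros exist, and all of them satisfy

$$q=1+\frac{z-1}{z}+O\Big(\frac1{T-N}\Big).$$

This is the value of [4]. The problem is to find what happens after $T$.

## III. THE AGING LAW

Let $h$ be the invariant density, normalized by $\int_d^1h=1$. Reinjected points have the probability density $k=(h\circ\phi_1)\phi_1'$, and we put $k_0=k(0)$. We call *cycle* the motion between two reinjections. The probability that a cycle lasts more than $n$ steps, and the mean stretching per cycle, are

$$\Psi(n)=\int_0^{\Delta_n}k\,dx\sim c\,n^{-\alpha},\quad c=k_0\alpha^\alpha,\qquad H=\int_0^1h\ln\Phi'\,dx. \tag{4}$$

For $z<2$ the mean cycle length $\bar n=\sum_{n\ge0}\Psi(n)$ is finite, and $\lambda=H/\bar n$ is the Lyapunov exponent. We define an effective cycle length at time $N$:

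$$\mu_N=\begin{cases}\bar n,&z<2,\\ c\ln(N+1),&z=2,\\ c\,\Gamma(1-\alpha)N^{1-\alpha},&z>2.\end{cases} \tag{5}$$

The scaling function is built from the Mittag-Leffler kernel

$$e_y(t)=\sum_{j\ge0}\frac{y^j\,t^{\beta(j+1)-1}}{\Gamma(\beta(j+1))},$$

whose Laplace transform is $1/(P^\beta-y)$. For $z\le2$ this kernel is simply $e^{yt}$. For $0<\theta<t$ let

$$\mathcal G(\theta,t,y)=\theta^{-\alpha-1}e_y(t-\theta)-(\alpha+1)\int_\theta^tu^{-\alpha-2}e_y(t-u)\,du, \tag{6}$$

and put $G(\theta,y)=\alpha\theta^\alpha\mathcal G(\theta,1,y)$ and $G(0,y)=e_y'(1)$.

**Theorem.** *Let $N\to\infty$, with $\Delta$ allowed to depend on $N$, and suppose that $T/N\to\theta\in[0,1)$. If $z\ge3$, suppose also that $\Delta=\Delta_T$.*

*(a) With $s=y\mu_N/(HN)$, locally uniformly in $y\in\mathbb C$,*

$$\frac{N\mu_N}{H}\,C_{1-s}(N)\longrightarrow G(\theta,y). \tag{7}$$

*The function $G(\theta,\cdot)$ has exactly one real zero $Y(\theta)$. This zero is simple and has the sign of $1-\beta-\theta$. Moreover,*

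$$1-Q(N)=\frac{\mu_N}{HN}\,[Y(\theta)+o(1)]. \tag{8}$$

*(b) If $z\le2$ and $\theta=0$, so that $Y=0$, then*

$$C_1(N)=\frac{H}{\mu_N}\Big[(1+o(1))\frac{\alpha M(N)}{N}-(1+o(1))\frac{\Psi(N)}{\mu_N}\Big], \tag{9}$$

$$Q(N)-1=\frac{\Psi(N)}{H}\Big[(1+o(1))\frac{\alpha\mu_N}{k_0\Delta N}-1+o(1)\Big]. \tag{10}$$

The restriction on $\Delta$ for $z\ge3$ cannot be dropped, as we show at the end of Section VI. In Eq. (9) the positive term comes from the first escape and the negative term from reinjection. We draw three consequences, for the values of $\Delta$ allowed by the Theorem.

*The final approach.* For fixed $\Delta$, Eqs. (8) and (10) give

$$\boxed{\,1-Q(N)\sim\Theta\,\frac{c}{H}\,N^{-1/(z-1)}\,} \tag{11}$$

Here $\Theta=1$ for $z\le2$. For $z>2$ we have $\Theta=\Gamma(1-\alpha)Y(0)>0$, where $Y(0)$ is the only real zero of $\sum_j y^j/\Gamma(\alpha j+\alpha-1)$. The amplitude does not depend on $\Delta$, and there is no logarithmic correction at $z=2$.

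*The crossing.* Define

$$N_*=\begin{cases}\alpha\bar n/(k_0\Delta),&z<2,\\ \Delta^{-1}\ln(1/\Delta),&z=2,\\ T\,(z-1)/(z-2),&z>2.\end{cases} \tag{12}$$

For every $\eta>0$ and all sufficiently small $\Delta$,

$$Q(N)>1\ \text{ if }(1+\eta)T\le N\le(1-\eta)N_*,\qquad Q(N)<1\ \text{ if }N\ge(1+\eta)N_*. \tag{13}$$

Indeed, a sequence of counterexamples would have a subsequence along which $T/N$ converges, and this would contradict Eq. (8) or Eq. (10).

*The overshoot.* For $z<2$ the rate $B_1(N)$ tends to $\lambda$, by Lemma 2 and Eq. (25) below. Summing Eq. (9) from $N$ to infinity, we find, as $N\to\infty$ with $T/N\to0$,

$$\frac{B_1(N)}{\lambda}-1=M(N)\Big[(1+o(1))\frac{N}{(2-z)N_*}-1+o(1)\Big]. \tag{14}$$

Thus $M(N)$ governs the relaxation only for $N\ll N_*$. The ordinary Lyapunov coefficient then overshoots its Pesin value and decays as $N^{1-\alpha}$. This last rate, at fixed $\Delta$, is the one known from [11,12].

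## IV. CONTINUATION TO COMPLEX TIME

From now on $\epsilon>0$ is small and fixed, and $s$ is complex and small compared with $\epsilon$. Constants implied by $O$ and $\lesssim$ depend only on $z$, $\epsilon$ and a bound $K$ on $|y|$.

Let $\mathcal L_if=(\phi_i')^q f\circ\phi_i$, $\mathcal L=\mathcal L_0+\mathcal L_1$ and $v=\ln_q\Phi'$. A change of variables gives

$$B_q(N)=\frac1\Delta\int_0^1v\,\mathcal L^N1_{[0,\Delta]}\,dx .$$

We introduce the operator $J_n=\mathcal L_1\mathcal L_0^{n-1}$, which describes a cycle of length $n\ge1$, and the functionals

$$If=\int_0^1f,\qquad \ell_mf=\int_0^1v\,\mathcal L_0^mf,\qquad U_mf=\int_0^1v\,\mathcal L^mf .$$

We set $U_m=0$ for $m<0$ and $W_m=U_{m+1}-U_m$. For any sequence we write $\hat X(p)=\sum_nX_ne^{-np}$. Splitting a trajectory into cycles gives, for large $\operatorname{Re}p$,

$$\hat U=\hat\ell\,(1-\hat J)^{-1},\qquad \hat W=(e^p-1)\hat U. \tag{15}$$

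In the variable $u=\alpha x^{-1/\alpha}$, the laminar branch of $\Phi$ reads $u\mapsto u(1+\alpha/u)^{-1/\alpha}$. Hence $\phi_0$ becomes a germ $u\mapsto u+1+O(1/u)$, holomorphic at infinity for every $z$.

By the Leau–Fatou theorem [18], such a germ is conjugate to $t\mapsto t+1$ on a right half-plane, by a univalent map $t=u+O(\ln|u|)$ that is real on the real axis. Inverting this map, we obtain a function $g$, holomorphic in a sector $\Sigma=\{|\arg t|<\pi/3,\ |t|\text{ large}\}$, with

$$\phi_0(g(t))=g(t+1),\quad g(t)=\Big(\frac\alpha t\Big)^\alpha\Big[1+O\Big(\frac{\ln|t|}{|t|}\Big)\Big],\quad -g'(t)\sim\frac{\alpha^{\alpha+1}}{t^{\alpha+1}}. \tag{16}$$

We translate $t$ so that $g(n)=\Delta_n$. The functional equation extends $g$ to a decreasing analytic bijection of $[0,\infty)$ onto $(0,1]$.

We have $J_nf=(\gamma_n')^qf\circ\gamma_n$, where

$$\gamma_n=\phi_0^{n-1}\circ\phi_1=g(n-1+\chi),\qquad \chi=g^{-1}\circ\phi_1 .$$

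The function $\chi$ is analytic near $[0,1]$ and maps $[0,1]$ onto itself. On $[0,1]$ we have $0<\gamma_n'\le1/\Phi'(d)<1$. By Eq. (16) for large $n$, and by continuity for the remaining $n$, all the $\gamma_n$ contract a thin complex neighborhood $V$ of $[0,1]$ uniformly into itself.

We work with bounded holomorphic functions on $V$, with the supremum norm. On this space the $J_n$ are compact and $\sup_n\|J_n\|<1$.

The substitution $x=g(r)$ gives

$$\ell_mf=\int_0^\infty v(g(r))\,|g'(r)|^s\,[-g'(r+m)]^q f(g(r+m))\,dr,$$

where $|v(g(r))|\lesssim1/(1+r)$. Thus both $J_n$ and $\ell_n$ extend holomorphically from large integers $n$ to $t\in\Sigma$. With $\zeta=\alpha+1-\epsilon$,

$$\|J_t\|\lesssim|t|^{-(\alpha+1)(1-|s|)},\qquad \|\ell_t\|\lesssim|t|^{-\zeta}. \tag{17}$$

The second bound is obtained by taking absolute values under the integral. By Cauchy's formula, a time difference improves each bound by a factor $1/|t|$.

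For small $\delta>0$ let

$$\Omega=\{p\ne0:\ |\arg p|\le5\pi/8,\ |\operatorname{Im}p|\le\pi,\ \operatorname{Re}p\ge-\delta\}.$$

The symbol $\mathcal P$ denotes a polynomial in $p$, which may change from one occurrence to the next.

**Lemma 1.** *Suppose that $X_n$ extends holomorphically to $\Sigma$, with $\|X_t\|\lesssim|t|^{-1-\kappa}$ for some real $\kappa$. Then $\hat X$ continues holomorphically to $\Omega$. If $0<\kappa'<\kappa$, then $\hat X=\mathcal P+O(|p|^{\kappa'})$ as $p\to0$ in $\Omega$.*

*Proof.* For a large half-integer $t_0$ and real $p>0$, the residue theorem with the kernel $\cot\pi t$ gives

$$\sum_{n>t_0}X_ne^{-np}=\int_{t_0}^\infty X_te^{-pt}dt+\sum_\pm\int_{t_0}^{t_0+e^{\pm i\pi/4}\infty}\frac{X_te^{-pt}\,dt}{e^{\mp2\pi it}-1}. \tag{18}$$

The last two integrals are holomorphic for $|\operatorname{Im}p|-\operatorname{Re}p<2\pi$. We continue the first by rotating its path through the angle $-\frac25\arg p$, which makes $|\arg[p(t-t_0)]|\le3\pi/8$. On this path $e^{-pt}$ differs by $O(|pt|^{\kappa'})$ from the sum of its Taylor terms of degree less than $\kappa'$. The corresponding moments of $X_t$ converge and do not depend on the path. ∎

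## V. THE RESPONSE TO A REINJECTION

We now locate the singularities of Eq. (15). Set $s=0$, and suppose that $\hat J(p)f=f\ne0$ with $\operatorname{Re}p\ge0$. On $[0,1]$,

$$|f|\le\sum_n|e^{-np}|\,\gamma_n'\,|f\circ\gamma_n| .$$

Integration shows that $\operatorname{Re}p=0$ and that equality holds everywhere. A zero of $f$ would propagate under the $\gamma_n$ to a dense set, so $f$ has no zero on $[0,1]$. Equality at $x=1$, the fixed point of $\gamma_1$, then forces $e^{-p}=1$.

Since $I\hat J(0)=I$, the Fredholm alternative gives a fixed function at $p=0$. It is unique up to a factor, because no nontrivial fixed function can vanish. We normalize it as $k>0$ with $Ik=1$. Then $h=\sum_m\mathcal L_0^mk$ is invariant and $k=\mathcal L_1h$, in agreement with Section III.

Two facts follow. First, for any small $p_1>0$, the inverse $(1-\hat J)^{-1}$ exists and is bounded on $\Omega\cap\{|p|\ge p_1\}$, provided that $\delta$ and $|s|$ are small. Second, the operator $S=(1-\hat J+kI)^{-1}$ exists near $(p,s)=(0,0)$, where $Sk\to k$ and $IS\to I$.

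Let $\mathcal E=\hat J(0)|_{s=0}-\hat J(p)$. From $Sk=k-S\mathcal Ek$ and $IS=I-I\mathcal ES$ we obtain

$$\hat U=\hat\ell S+\frac{(\hat\ell Sk)\,IS}{D},\qquad D=1-ISk=I\mathcal Ek-I\mathcal ES\mathcal Ek. \tag{19}$$

At $(0,0)$ we have $\hat\ell k=H$. We also have $\partial_sI\hat Jk=H$ there, because both quantities are the mean of $\ln\Phi'$ summed over one cycle. At $s=0$,

$$I\mathcal Ek=(1-e^{-p})\hat\Psi(p).$$

Lemma 1, together with holomorphy in $s$, gives $\|\mathcal E\|\lesssim|p|^{\beta-\epsilon}+|s|$. Applying Eq. (18) to $\Psi(t)=\int_0^{g(t)}k$, we find as $p\to0$ in $\Omega$

$$\hat\Psi(p)=\begin{cases}\bar n+o(1),&z<2,\\ c\ln(1/p)+c_0+O(|p|^{1/2}),&z=2,\\ c\,\Gamma(1-\alpha)p^{\alpha-1}(1+o(1)),&z>2,\end{cases} \tag{20}$$

with a constant $c_0$. Consequently

$$D=p\hat\Psi(p)(1+o(1))-Hs(1+o(1)). \tag{21}$$

**Lemma 2.** *Let $s=y\mu_N/(HN)$, with $|y|\le K$ and $N$ large.*

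*(i) For $1\le m\le N+1$, we have $\|U_m\|\lesssim1/\mu_m$ and $\|W_m\|\lesssim1/(m\mu_m)$.*

*(ii) If $m/N\to t\in(0,1]$, then $\mu_NU_m\to He_y(t)I$ and $N\mu_NW_m\to He_y'(t)I$, in norm and uniformly in $y$.*

*(iii) If $z\le2$ and $s=0$, then $W_m=-H\Psi(m)\mu_m^{-2}[I+o(1)]$ as $m\to\infty$.*

*Proof.* Bounded $m$ needs no argument. We have $\mu_N/N\lesssim\mu_m/m$. So Eqs. (20) and (21) give a constant $L=L(K)$ such that

$$|D|\gtrsim(\mu_m/m)\,|mp|^{\beta/2}\qquad\text{for }L/m\le|p|\le p_1 .$$

We may therefore deform the inversion integral

$$U_m=\frac1{2\pi i}\int e^{mp}\,\hat U(p)\,dp$$

from a vertical segment of length $2\pi$ to the following contour: the arc $|p|=L/m$ in $\Omega$, the rays $\arg p=\pm5\pi/8$ up to $\operatorname{Re}p=-\delta$, and two vertical segments on that line. The horizontal sides cancel by periodicity. The part with $|p|\ge p_1$ is exponentially small. On the rest $\|\hat U\|\lesssim m/\mu_m$, and $\hat W$ has an extra factor $O(|p|)$. This proves (i).

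For (ii), we use the arc of radius $L/N$ and put $p=P/N$. By Eqs. (19)–(21),

$$\frac{\mu_N}{N}\,\hat U(P/N)\longrightarrow\frac{H\,I}{P^\beta-y}.$$

Dominated convergence yields the Hankel integrals for $e_y(t)$ and $e_y'(t)$.

For (iii), note that on our contour a term $\mathcal P+O(|p|^\kappa)$ contributes $O(m^{-\kappa-1})$.

Suppose first that $\alpha>1$, and take $3\epsilon<\min(\alpha-1,1)$. By Lemma 1, each of $\hat\ell$, $\mathcal E$ and $S$ has the form $\mathcal P+O(|p|^{\alpha-\epsilon})$, and $\mathcal E=O(|p|)$. Also $\hat\Psi=\bar n+p\mathcal P+\varrho$, with $\varrho=O(|p|^{\alpha-1-\epsilon})$. Equation (19) gives

$$\frac{D}{1-e^{-p}}=\bar n+p\mathcal P+\varrho+O(|p|^{\alpha-\epsilon}).$$

Expanding the reciprocal to first order in $\varrho$, we obtain

$$\hat W=-\frac{H}{\bar n^2}\,\hat\Psi\,I+\mathcal P+O(|p|^{\alpha-1+\epsilon}). \tag{22}$$

Hence $W_m=-H\bar n^{-2}\Psi(m)I+O(m^{-\alpha-\epsilon})$. The scalar analogue of this estimate is classical [19].

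If $\alpha=1$, Eqs. (19) and (20) give instead

$$\hat W=\frac{H\,I}{c\ln(1/p)+c_0}+O(|p|^{1/2}). \tag{23}$$

Put $p=P/m$ and $L_m=c\ln m+c_0$. The range $|P|>\ln^2m$ is negligible, and elsewhere

$$\frac1{L_m-c\ln P}=\frac1{L_m}+\frac{c\ln P}{L_m^2}+O\Big(\frac{|\ln P|^2}{L_m^3}\Big).$$

The Hankel integrals $\frac1{2\pi i}\int e^PdP$ and $\frac1{2\pi i}\int e^P\ln P\,dP$ equal $0$ and $-1$. Thus $W_m=-Hc\,[I+o(1)]/(mL_m^2)$, which is (iii). ∎

## VI. THE NON-EQUILIBRIUM ENSEMBLE

We now express $B_q$ through the functionals $U_m$. Sorting the points of $[0,\Delta_T]$ by the time $n$ of their first reinjection produces the source terms

$$F_n=\Delta^{-1}J_n1,\qquad n>T .$$

If $\Delta>\Delta_T$, we must also treat $(\Delta_T,\Delta]$. Let $n_1=T,n_2,\dots$ be the cycle lengths of the point $\Delta$, defined by

$$x^{(0)}=\Delta,\qquad \Delta_{n_{j+1}}\le x^{(j)}<\Delta_{n_{j+1}-1},\qquad x^{(j+1)}=\gamma_{n_{j+1}}^{-1}x^{(j)} .$$

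The sequence stops if $x^{(j)}=0$. Put $t_j=n_1+\dots+n_j$ and $f_j=J_{n_j}\cdots J_{n_1}1$.

Up to a null set, $(\Delta_T,\Delta]$ consists of the points that share their first $j\ge1$ cycle lengths with $\Delta$ and then have a cycle longer than $n_{j+1}$. These points produce the source terms

$$F_n'=\Delta^{-1}\sum_{j\ge1:\ t_{j+1}<n}J_{n-t_j}f_j. \tag{24}$$

For $N\ge T$ we therefore have

$$B_q(N)=\Delta^{-1}\ell_N1+\sum_{n>T}U_{N-n}(F_n+F_n')+R(N). \tag{25}$$

The remainder $R(N)$ comes from points that follow $\Delta$ up to some $t_j\le N$ and are not reinjected again by time $N$. By Eq. (17),

$$|R(N)|\lesssim\Delta^{-1}\sum_{t_j\le N}\|f_j\|\,(1+N-t_j)^{-\zeta}.$$

Both $F'$ and $R$ vanish if $\Delta=\Delta_T$.

Suppose that $|s|\ln(T+2)$ is below a small constant, as it is in our window. To bound $f_j$, apply Eq. (17) to $n_1$ and to the largest of $n_2,\dots,n_j$, which is at least $(t_j-T)/j$. Use $\sup_n\|J_n\|<1$ for the other factors. This gives, for some $\sigma<1$,

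$$\|f_j\|\lesssim T^{-\alpha-1}\sigma^j(1+t_j-T)^{-\zeta}.$$

Since $\Delta^{-1}\lesssim(1+T)^\alpha$, it follows that

$$\|F_n'\|+|R(n)|\lesssim T^{-1}(1+n-T)^{-\zeta},\qquad \sum_n\big(\|F_n\|+\|F_n'\|\big)\lesssim1. \tag{26}$$

The total mass $\sum_nI(F_n+F_n')$ is thus bounded and holomorphic in this disc of values of $s$, and it equals 1 at $s=0$. In our window $|s|\ln(N+2)\to0$, so the Schwarz lemma shows that the total mass tends to 1.

We now take the time difference of Eq. (25). Write $\nu_N=\alpha M(N)/N$, so that $N\nu_N\to\alpha\theta^\alpha$, and let $n_0=\lfloor(N+T)/2\rfloor$. There are three kinds of contribution.

*Negligible terms.* The first term of Eq. (25) contributes

$$O(\nu_NN^{\epsilon-1})=o(\nu_N/\mu_N).$$

By Eq. (26) and Lemma 2(i), the remainder $R$ and the $F_n'$ with $n>n_0$ contribute $O(N^{-\zeta}\ln N)$. This is $o(\Psi(N)/\mu_N^2)$ when $\alpha>1/2$, that is, when $z<3$. For $z\ge3$ these terms are absent by hypothesis. Note that both $\nu_N/\mu_N$ and $\Psi(N)/\mu_N^2$ are $O(1/(N\mu_N))$.

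*Late escapes.* Let $n'\ge T$, with $n'/N\to u_0\in(0,1)$. Summation by parts gives

$$\sum_{n>n'}W_{N-n}F_n=U_{N-n'}F_{n'+1}+\sum_{n=n'+1}^{N}U_{N-n}(F_{n+1}-F_n).$$

In this range $\|F_n\|\lesssim\nu_N$ and $\|F_{n+1}-F_n\|\lesssim\nu_N/N$. For $n/N\to u$, Eq. (16) and Cauchy's formula give

$$IF_n\sim\nu_Nu^{-\alpha-1},\qquad N\,I(F_{n+1}-F_n)\sim-(\alpha+1)\nu_Nu^{-\alpha-2}.$$

Lemma 2(ii) turns the sum into a Riemann sum, and Lemma 2(i) controls the integrable singularity at $u=1$. Hence

$$\sum_{n>n'}W_{N-n}F_n=\frac{H\nu_N}{\mu_N}\,[\mathcal G(u_0,1,y)+o(1)]. \tag{27}$$

If $\theta>0$, we take $n'=T$. The remaining $F_n'$ contribute $O(T^{-1}/(N\mu_N))$, and Eq. (7) follows.

*Early escapes.* If $\theta=0$, we use Eq. (27) with $n'=n_0$, and it contributes $o(1/(N\mu_N))$. For every fixed $\eta>0$, the sum of the norms of the source terms with $n>\eta N$ tends to zero. Lemma 2(i)–(ii) then gives

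$$\sum_{n\le n_0}W_{N-n}(F_n+F_n')=\frac{H}{N\mu_N}\,[e_y'(1)+o(1)]. \tag{28}$$

This proves Eq. (7) for $\theta=0$.

Finally, let $z\le2$, $\theta=0$ and $s=0$. Lemma 2(iii) evaluates the sum in Eq. (28) as $-H\Psi(N)\mu_N^{-2}(1+o(1))$. In Eq. (27) we now have $\mathcal G(u_0,1,0)=1$. Adding the two terms proves Eq. (9).

*The restriction for $z\ge3$.* Take $\Delta=\phi_1(\Delta_N)$, so that $T=1$ and $n_2=N$. Then $F_n'=0$ for $n\le N+1$, while

$$\Delta\,[R(N+1)-R(N)]=(\ell_N-\ell_{N-1})f_1+\int_d^1v\,\mathcal L_0^{N-1}f_1\,dx\sim c_1N^{-\alpha-1}$$

with $c_1>0$. This adds a positive term of order $N^{1-2\alpha}$ to the left side of Eq. (7). It changes the limit for $z=3$ and destroys it for $z>3$. The threshold $z=3$ is therefore sharp.

## VII. THE ZERO OF THE SCALING FUNCTION

Consider first $z\le2$. Here $G(0,y)=ye^y$. For $\theta>0$,

$$e^{-y(1-\theta)}\mathcal G(\theta,1,y)=\theta^{-\alpha-1}-(\alpha+1)\int_\theta^1u^{-\alpha-2}e^{-y(u-\theta)}du. \tag{29}$$

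The right side has a positive derivative in $y$, equals 1 at $y=0$, and tends to $-\infty$ as $y\to-\infty$. So there is exactly one real zero, and it is simple and negative.

Now let $z>2$. We show that $\partial_yG>0$ at every real zero, which implies that there is at most one.

*Zeros with $y\ge0$.* Put $b=\alpha(j+1)$. For $\theta>0$, the coefficient of $y^j$ in $G$ has the sign of

$$\theta^{-\alpha-1}-(\alpha+1)\int_\theta^1u^{-\alpha-2}\Big(\frac{1-u}{1-\theta}\Big)^{b-1}du .$$

This expression is strictly increasing in $b$ and equals 1 at $b=1$. For $\theta=0$ the coefficient is $1/\Gamma(b-1)$. In both cases the coefficients change sign at most once, from negative to positive. If $j_0$ is the first index with a nonnegative coefficient, then $y^{-j_0}G$ has a positive derivative for $y>0$. This settles $y>0$. If $y=0$ is a zero, the next coefficient is positive.

*Zeros with $y<0$.* For $y\le0$ the kernel $e_y$ is completely monotone [20], with $e_y>0$ and $e_y'<0$. So there is no such zero for $\theta=0$. For $\theta>0$ we use three identities:

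$$\partial_\theta\mathcal G=-\theta^{-\alpha-1}e_y'(t-\theta)>0, \tag{30}$$

$$\partial_y\mathcal G(\theta,t,y)=\int_\theta^t\mathcal G(\theta,u,y)\,e_y(t-u)\,du, \tag{31}$$

$$\mathcal G(w\theta,wt,w^{-\alpha}y)=w^{-2}\mathcal G(\theta,t,y),\qquad w>0. \tag{32}$$

Equation (31) follows from $\partial_ye_y=e_y*e_y$.

The function $\mathcal G(1,t,y)$ is the $t$-derivative of $\int_1^tu^{-\alpha-1}e_y(t-u)\,du$. This integral is positive, and it tends to zero as $t\to\infty$ because $e_y\le e_0$. Also $\mathcal G\to+\infty$ as $t\downarrow1$. Hence $\mathcal G(1,\cdot,y)$ has a first zero $t_1(y)>1$.

At this zero $\partial_y\mathcal G>0$, by Eq. (31). Differentiating Eq. (32) in $w$ there gives

$$t\,\partial_t\mathcal G=\alpha y\,\partial_y\mathcal G-\theta\,\partial_\theta\mathcal G<0 .$$

So $t_1$ is continuous on $(-\infty,0]$, and $y\,t_1(y)^\alpha$ takes every value in $(-\infty,0]$. By Eq. (32), for each $\tilde y\le0$ there is thus a zero $(\theta,1,\tilde y)$ of $\mathcal G$ at which $\partial_y\mathcal G>0$. By Eq. (30), no other value of $\theta$ gives a zero for that $\tilde y$. This proves the claim.

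*Existence and sign.* An antiderivative in $u$ of $u^{-\alpha-1}(t-u)^{\alpha-1}$ is $-(t/u-1)^\alpha/(\alpha t)$. It gives

$$G(\theta,0)=\frac{(1-\theta)^{\alpha-1}}{\Gamma(\alpha)}\,(\theta+\alpha-1), \tag{33}$$

which also holds at $\theta=0$. By the signs of its coefficients, $G\to+\infty$ as $y\to+\infty$. As $y\to-\infty$, the decreasing probability density $|y|e_y$ concentrates at 0, so $|y|\mathcal G(\theta,1,y)\to-(\alpha+1)$ for $\theta>0$. A real zero therefore always exists, and by Eq. (33) it has the sign of $1-\alpha-\theta$.

*End of the proof.* Call $G_N(y)$ the left side of Eq. (7). It is entire and real on the real axis, and it converges to $G$ together with its derivative. For every $K>|Y(\theta)|$ and all large $N$, it therefore has exactly one zero $y_N$ in $[-K,K]$, and $y_N\to Y(\theta)$. This proves Eq. (8).

In case (b) we have $\partial_yG(0,0)=1$, so the mean value theorem gives $y_N=-G_N(0)(1+o(1))$. Equivalently,

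$$Q(N)-1=\frac{\mu_N^2}{H^2}\,C_1(N)\,(1+o(1)).$$

Equation (10) follows from Eq. (9) and $\Psi(N)\sim k_0\Delta M(N)$. ∎

## VIII. CONCLUDING REMARKS

For $z<2$ and small $\Delta$, the index passes through three stages. Before $T$ it has the laminar value $1+(z-1)/z$. At times $N=\tau T$, with $\tau>1$, Eqs. (8) and (29) give

$$Q-1\sim\frac{\sigma(\tau)}{\lambda T},\qquad (\alpha+1)\int_1^\tau u^{-\alpha-2}e^{\sigma(\tau)(u-1)}du=1 .$$

For $N\gg T$, Eq. (10) reads

$$Q-1\simeq\frac{\Psi(N)}{H}\Big(\frac{N_*}{N}-1\Big).$$

This expression vanishes at $N_*$, has its minimum at $zN_*$, and then rises to zero.

These formulas account for the observations of [7], where $z=1.7$, $\Delta=10^{-4}$ and $T\simeq900$. The abrupt drop is the passage from $Q-1$ of order 1 to $Q-1$ of order $1/T$. At $N=10^4$ the first term of Eq. (10) is about $5\times10^{-6}/\lambda$, which is comparable with the reported value $Q=1.00001$.

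They also explain why the crossing was not seen. The normalized invariant density $\rho$ is decreasing, because the branches of $\Phi$ are convex, so $\rho(d)\le1/d$. Hence

$$N_*=\frac{\alpha\,\Phi'(d)}{\rho(d)\,\Delta}\ge1.8\times10^4,$$

while the last window reported in [7] ends near $N=1.6\times10^4$. Escape alone describes the relaxation at earlier times, but reinjection dominates after $N_*$.

Two questions are left open. We have not resolved the drop itself, where $|N-T|\ll T$ and $T-N$ does not tend to $+\infty$. We have also proved that the zero is unique in every window $|q-1|\le K\mu_N/N$, but we have not excluded other zeros farther from 1.

## REFERENCES

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] C. Tsallis, A. R. Plastino and W.-M. Zheng, Chaos Solitons Fractals **8**, 885 (1997).

[3] P. Manneville, J. Phys. (Paris) **41**, 1235 (1980).

[4] M. Buiatti, P. Grigolini and A. Montagnini, Phys. Rev. Lett. **82**, 3383 (1999).

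[5] J. Yang and P. Grigolini, Phys. Lett. A **263**, 323 (1999).

[6] P. Gaspard and X.-J. Wang, Proc. Natl. Acad. Sci. USA **85**, 4591 (1988).

[7] M. Ignaccolo and P. Grigolini, *A non-extensive approach to the time evolution of Lyapunov coefficients*, cond-mat/0004155.

[8] T. Prellberg and J. Slawny, J. Stat. Phys. **66**, 503 (1992).

[9] Y. Arima and J. Jaerisch, *Asymptotic behavior of the pressure function for intermittent maps*, arXiv:2612.42482.

[10] N. Korabel and E. Barkai, Phys. Rev. Lett. **102**, 050601 (2009).

[11] O. Sarig, Invent. Math. **150**, 629 (2002).

[12] S. Gouëzel, Israel J. Math. **139**, 29 (2004).

[13] I. Melbourne and D. Terhesiu, Invent. Math. **189**, 61 (2012).

[14] D. Terhesiu, Probab. Theory Relat. Fields **166**, 1025 (2016).

[15] A. Korepanov and Y. Wei, *Rates of memory loss for infinite measure preserving intermittent maps*, arXiv:2612.12807.

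[16] H. H. Rugh, Invent. Math. **135**, 1 (1999).

[17] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).

[18] L. Carleson and T. W. Gamelin, *Complex Dynamics*, Springer, New York (1993), Sec. II.5.

[19] J. Chover, P. Ney and S. Wainger, J. Analyse Math. **26**, 255 (1973).

[20] R. Gorenflo, A. A. Kilbas, F. Mainardi and S. V. Rogosin, *Mittag-Leffler Functions, Related Topics and Applications*, Springer, Berlin (2014).
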